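\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\SF}{\mathrm{sf}}
\newcommand{\ov}{\overline}

\title{Extended Joyce structures and hyperk\"ahler metrics\\ on algebraic integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

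\begin{document}
\emergencystretch 3em
\maketitle

\begin{abstract}
I.~Tulli introduced special Joyce structures over affine special K\"ahler manifolds and proved that they encode hyperk\"ahler (HK) metrics. He left open whether they account for the Gaiotto--Moore--Neitzke metrics of coupled variations of BPS structures, and whether they account for all HK metrics on algebraic integrable systems. We show that they do not, even locally and after an arbitrary change of fiber coordinates. We also enlarge the class of structures so that Tulli's theorem becomes a bijection with HK metrics on holomorphic Lagrangian fibrations. On an algebraic integrable system, the enlarged structure is described locally on the base by one function, possibly multivalued, which solves a modified pair of Pleba\'nski-like equations. For a finite coupled BPS spectrum we identify this function with the critical value of the Yang--Yang functional.
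\end{abstract}

\tableofcontents

\section{Introduction}

Two constructions attach hyperk\"ahler geometry to BPS indices. The Joyce structures of T.~Bridgeland give complex hyperk\"ahler metrics, which are controlled by a single function solving Pleba\'nski's second heavenly equations \cite{BS}. The integral equations of D.~Gaiotto, G.~Moore and A.~Neitzke (GMN) give real hyperk\"ahler (HK) metrics on torus fibrations over an affine special K\"ahler (ASK) manifold $M$ \cite{GMN}.\\

In \cite{Tul}, I.~Tulli proposed a real counterpart of Joyce structures. A \emph{special Joyce structure} is a $\C^\times$-family of flat complexified Ehresmann connections on $TM\to M$, built from one function $J$ by a specific formula. His main theorem \cite[Theorem 3.15]{Tul} says that such a family encodes an HK structure on $TM$. His examples are the semi-flat metric and the GMN metrics of uncoupled variations of BPS structures \cite{CT}. He raises two questions. Are the GMN metrics of \emph{coupled} variations obtained in this way, and if not, which more general structure describes them \cite[Section 1 and Appendix B]{Tul}? Does the theorem have a converse for HK metrics on algebraic integrable systems \cite[Section 5]{Tul}? We prove the following.
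\begin{itemize}
\item Dropping the specific formula leads to what we call extended Joyce structures. These are in bijection with the HK structures for which the projection is a holomorphic Lagrangian fibration with non-degenerate fibers (Theorem \ref{bijection}). This contains the main theorem of \cite{Tul}.
\item The description by one function survives if the formula of \cite{Tul} is replaced by a geometric series in the fiberwise Hessian of $J$, of which it is the truncation. The HK condition becomes the two equations \eqref{Pleb} (Theorem \ref{potentialthm}). Locally on the base, every compatible HK metric with non-degenerate fibers on an algebraic integrable system comes from a possibly multivalued solution (Theorem \ref{converse}).
\item For a finite spectrum, coupled or not, the GMN metric comes from an explicit single-valued solution (Theorem \ref{GMNthm}).
\item The extension is necessary. Over every special period structure there are coupled GMN metrics of which no open subset comes from a special Joyce structure, whatever the fiber coordinates and the ASK structure (Theorem \ref{nogo}). So special Joyce structures miss the coupled case, and the converse is false for them in every dimension.
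\end{itemize}

Several ingredients come from earlier work. The proof of Theorem \ref{bijection} is the real version of Bridgeland's argument for pre-Joyce structures \cite[Section 2]{Bri}. In real dimension four the correspondence with Higgs bundles for symplectomorphism groups is described by N.~Hitchin \cite[Section 4]{Hit15}. The function in Theorem \ref{GMNthm} is the critical Yang--Yang functional of S.~Alexandrov and P.~Roche \cite{AR}, who observed that it gives part of a K\"ahler potential. Its conformal-limit analogue is the Pleba\'nski potential of Alexandrov and B.~Pioline \cite{AP}. Following their suggestion, Tulli proposed a function of this kind as a candidate for the coupled case. We find that it solves \eqref{Pleb} rather than the equations of \cite{Tul}. The first step in the proof of Theorem \ref{converse} is a version of the $\partial\bar\partial$-lemma for torus fibrations of \cite{GW,GTZ}.\\

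We do not classify special Joyce structures. Theorem \ref{nogo} concerns generic rational BPS indices on a sufficiently large finite set of charges, and it uses flavour charges when $\dim_\C M=1$. For an arbitrary finite coupled spectrum with small indices, we only exclude special Joyce structures in the coordinates of GMN (Proposition \ref{nogoGMN}). We also solve the GMN equation only for finite spectra away from walls; see \cite{Gar,FZ} for the analytic issues beyond that case. Theorems \ref{bijection} and \ref{converse} apply to an HK metric however it was constructed.

\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{prelim} fixes notation and recalls special Joyce structures.
\item Section \ref{extended} introduces extended Joyce structures and their potentials.
\item Section \ref{examples} treats coupled variations of BPS structures.
\item Section \ref{intsys} proves the converse on algebraic integrable systems.
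\item Section \ref{negative} constructs HK metrics that are not of special Joyce type. The dimension count it relies on is in Appendix \ref{count}.
\end{itemize}

\subsection{Conventions}
Metrics may be indefinite, and repeated indices are summed. For an HK structure $(g,I_1,I_2,I_3)$ we put $\omega_j=g(I_j-,-)$ and $\omega_+=\omega_1+\I\omega_2$, reserving $\Omega$ for BPS indices. For $\zeta\in\C^\times$ the closed form
\begin{equation}\label{varpi}
\varpi_\zeta=-\frac{\I}{2\zeta}\,\omega_++\omega_3-\frac{\I\zeta}{2}\,\ov{\omega_+}
\end{equation}
is holomorphic symplectic in one of the complex structures \cite{HKLR}, so its rank is half the real dimension. Forms on the base are identified with their pullbacks. A form is called horizontal if its contraction with every vertical vector is zero. Numbered references to \cite{Tul} follow the arXiv version.

\section{Preliminaries}\label{prelim}

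\subsection{Affine special K\"ahler manifolds}

Let $(M,I,\omega,\nabla)$ be an ASK manifold of complex dimension $n$. Thus $(M,I,\omega)$ is K\"ahler, and $\nabla$ is flat and torsion-free with $\nabla\omega=0$ and $\dd_\nabla I=0$. Let $\pi:TM\to M$ be the projection. Flat coordinates $x^a$, in which $\omega=\frac12\omega_{ab}\dd x^a\wedge\dd x^b$, induce fiber coordinates $\varphi^a$. We use flat frames to view sections of $\pi^*TM\otimes\C$ as vector-valued functions. For vector-valued forms we write $\omega(\beta,\beta')=\omega_{ab}\beta^a\wedge\beta'^b$, which is symmetric on $1$-forms.

Locally there is a complex vector field $\xi$ such that $\dd\xi$ is the projection onto $T^{1,0}M$ \cite{Fre}. It satisfies
\begin{equation}\label{xi}
\omega(\dd\xi,\dd\xi)=0,\qquad \omega(\dd\xi,\dd\ov\xi)=\omega.
\end{equation}
If $z^i$ are holomorphic coordinates, then $X_i:=\partial/\partial z^i$ equals $\partial\xi/\partial z^i$ as a vector-valued function. Hence $X_i$ is holomorphic and $\partial_jX_i=\partial_iX_j$. We abbreviate the subscripts $X_i$ and $\ov{X_i}$ to $i$ and $\bar i$.

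Let $\cH_X$ be the $\nabla$-horizontal lift of $X$ and $\nu_X$ its vertical lift. We identify the vertical bundle $V$ with $\pi^*TM$ by $\nu$, so that $\omega$ gives a symplectic form $\omega^\nu$ on each fiber. Hamiltonian vector fields and brackets are taken along the fibers:
\[
\dd f=\dd_{\cH}f+\omega(\dd\varphi,\Ham_f),\qquad \{f,f'\}=\Ham_f(f'),
\]
where $\dd_{\cH}f=(\partial f/\partial x^a)\dd x^a$. The semi-flat HK structure on $TM$ has
\begin{equation}\label{sf}
\omega_+^{\SF}=-\frac1\pi\,\omega(\dd\xi,\dd\varphi),\qquad \omega_3^{\SF}=\omega-\frac1{8\pi^2}\,\omega(\dd\varphi,\dd\varphi).
\end{equation}
Its $(1,0)$ vectors for $I_3$ are spanned by the $\cH_i$ and the $\nu_{\bar i}$ \cite[Section 4.1]{Tul}.

A \emph{special period structure} $(M,\Gamma,Z)$ consists of an ASK manifold, a parallel lattice $\Gamma\subset TM$ on which $\langle-,-\rangle:=\omega$ is integral and unimodular, and a global choice of $\xi$. The central charges are $Z_\gamma=2\omega(\xi,\gamma)$, and we put $\varphi_\gamma=\omega(\varphi,\gamma)$.

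\subsection{Special Joyce structures}

Let $M$ be any complex manifold of dimension $n$, and $\pi:N\to M$ a submersion with $\dim N=4n$ and vertical bundle $V$. Consider a linear map $h:\pi^*T^{1,0}M\to TN\otimes\C$ with $\dd\pi(h_X)=X$, and an antilinear map $v:\pi^*T^{1,0}M\to V\otimes\C$, such that
\begin{equation}\label{nondeg}
V\otimes\C=\im(v)\oplus\im(\ov v).
\end{equation}
They define a family of complexified Ehresmann connections
\begin{equation}\label{family}
\cA^\zeta_X=h_X-\zeta^{-1}\ov{v_X},\qquad \cA^\zeta_{\ov X}=\ov{h_X}+\zeta v_X,\qquad X\in T^{1,0}M,\quad \zeta\in\C^\times.
\end{equation}
They also define an almost hypercomplex structure, by
\begin{equation}\label{cstr}
I_3h_X=\I h_X,\quad I_3v_X=\I v_X,\quad I_1h_X=\ov{v_X},\quad I_1v_X=-\ov{h_X},\quad I_2=I_3I_1.
\end{equation}
The connection $\cA^\zeta$ is \emph{flat} if its image is involutive.

\begin{definition}[{\cite[Definition 3.12]{Tul}}]
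Let $M$ be ASK and $N\subset TM$ open. The family \eqref{family} is a special Joyce structure if it is flat, if $\omega^\nu(v_X,v_Y)=0$ for all $X,Y$, and if for some $J:N\to\C$
\begin{equation}\label{special}
h_X=\cH_X+\Ham_{\cH_XJ},\qquad v_X=2\pi\I\,(\nu_{\ov X}+\Ham_{\nu_{\ov X}J}).
\end{equation}
\end{definition}

We will need the following consequences \cite[Proposition 3.8 and Lemma 3.10]{Tul}. One has
\begin{equation}\label{T1}
\{\nu_{\bar i}J,\nu_{\bar j}J\}=0,
\end{equation}
and the following functions are locally constant along the fibers:
\begin{equation}\label{T2}
\{\cH_iJ,\nu_{\bar j}J\},\qquad
(\cH_i\cH_{\bar j}+4\pi^2\nu_i\nu_{\bar j})(J-\ov J)-\{\cH_iJ,\cH_{\bar j}\ov J\}+4\pi^2\{\nu_i\ov J,\nu_{\bar j}J\}.
\end{equation}

\section{Extended Joyce structures and hyperk\"ahler structures}\label{extended}

We first isolate the properties of \eqref{family} that are equivalent to the HK condition. We then produce such families from a potential.

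\subsection{The correspondence with Lagrangian fibrations}

Let $\sigma$ be a smooth family of real symplectic forms on the fibers of $\pi:N\to M$. A lift $Y$ of a vector field on $M$ satisfies $[Y,V]\subset V$, so $\mathcal L_Y\sigma$ is defined. A connection \emph{preserves} $\sigma$ if $\mathcal L_Y\sigma=0$ for all of its lifts $Y$.

\begin{definition}
An extended Joyce structure on $\pi:N\to M$ is a pair $(\cA^\zeta,\sigma)$, with $\cA^\zeta$ as in \eqref{family}, such that
\begin{itemize}
\item each $\cA^\zeta$ is flat and preserves $\sigma$;
\item $\sigma(v_X,v_Y)=0$ for all $X,Y$.
\end{itemize}
An HK structure on $N$ is \emph{adapted} to $\pi$ if $\pi$ is $I_3$-holomorphic, and the fibers are Lagrangian for $\omega_+$ and non-degenerate for $g$.
\end{definition}

The last condition is automatic when $g$ is definite. The next lemma is standard; compare \cite[Section 2.1]{Bri}.

\begin{lemma}\label{closed}
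Let $\cA$ be a complexified Ehresmann connection, and let $\varpi$ be the $2$-form that has kernel $\im(\cA)$ and restricts to $\sigma$ on $V$. Then $\dd\varpi=0$ if and only if $\cA$ is flat and preserves $\sigma$.
\end{lemma}
\begin{proof}
The form $\dd\varpi$ vanishes on the fibers. If $Y,Y'$ are $\cA$-lifts, then $\iota_Y\dd\varpi=\mathcal L_Y\varpi$. This form restricts to $\mathcal L_Y\sigma$ on $V$, and its contraction with $Y'$ is $-\iota_{[Y,Y']}\varpi$.
\end{proof}

\begin{theorem}\label{bijection}
Extended Joyce structures on $\pi:N\to M$ are in bijection with HK structures adapted to $\pi$. The correspondence is characterized by
\begin{equation}\label{char}
\ker\varpi_\zeta=\im(\cA^\zeta),\qquad \varpi_\zeta|_V=-\frac1{4\pi^2}\,\sigma.
\end{equation}
\end{theorem}
\begin{proof}
Start with $(\cA^\zeta,\sigma)$. Let $H$ be the real distribution with $H\otimes\C=\im(h)\oplus\im(\ov h)$. Define $g$ by
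\[
g|_V=-\frac1{4\pi^2}\sigma(-,I_3-),\qquad H\perp V,\qquad g|_H=g(I_1-,I_1-).
\]
Since $\sigma$ has type $(1,1)$, this is a metric, and it is preserved by the operators \eqref{cstr}. Up to conjugation and skew symmetry, the only non-zero pairings of $\omega_3$ and $\omega_+$ are
\begin{equation}\label{pairings}
\omega_3(h_Y,\ov{h_X})=\omega_3(v_X,\ov{v_Y})=-\frac1{4\pi^2}\sigma(v_X,\ov{v_Y}),\qquad \omega_+(h_X,v_Y)=2\I\,\omega_3(\ov{v_X},v_Y).
\end{equation}
Substituting in \eqref{varpi} gives \eqref{char}. By Lemma \ref{closed}, $\varpi_\zeta$ is closed for every $\zeta$, so each $\omega_j$ is closed. The kernel of $\omega_1+\I\omega_2$ is the $(0,1)$ bundle of $I_3$, so $I_3$ is integrable, and likewise $I_1$ and $I_2$. The structure is therefore HK, and it is adapted by \eqref{cstr} and \eqref{pairings}.

Conversely, start with an adapted HK structure. Let $H=V^\perp$ and let $h$ be the lift to $H$. Since the fibers are Lagrangian for $\omega_1$, we have $I_1H=V$. Put $\ov{v_X}=I_1h_X$ and $\sigma=-4\pi^2\omega_3|_V$. Then \eqref{nondeg}, \eqref{cstr} and \eqref{pairings} hold, and hence so does \eqref{char}. Lemma \ref{closed} shows that $(\cA^\zeta,\sigma)$ is an extended Joyce structure. The two constructions are inverse to each other.
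\end{proof}

\begin{remark}
The vector fields \eqref{special} preserve $\omega^\nu$. A special Joyce structure is thus an extended Joyce structure with $\sigma=\omega^\nu$, and \eqref{pairings} gives the forms of \cite{Tul}. So Theorem \ref{bijection} contains \cite[Theorem 3.15]{Tul}.
\end{remark}

\subsection{Joyce potentials}

Now let $M$ be ASK and $N\subset TM$ open.

\begin{definition}
A Joyce potential on $N$ is a triple $(\Theta,P,J)$, consisting of a real vector-valued function $\Theta$, an imaginary vector-valued function $P$ and an imaginary function $J$, such that
\[
\alpha:=\dd J-\omega(\dd\Theta,P)\quad\text{is horizontal.}
\]
It is \emph{single-valued} if $\Theta=\varphi$. In that case $P=\Ham_J$ and $\alpha=\dd_{\cH}J$, so the only datum is $J$.
\end{definition}

Wherever $\Theta$ can be used as a fiber coordinate, the potential is single-valued in that coordinate. A general potential is thus a multivalued function $J$ of $\Theta$ and the base point, given in parametric form.

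Put $\Upsilon=\Theta-P$, so that $\ov\Upsilon=\Theta+P$. We call the potential \emph{non-degenerate} if $\dd\Upsilon|_V$ is invertible and the maps $h,v$ determined by
\begin{equation}\label{hv}
h_X\Upsilon=0,\qquad v_X\Upsilon=2\pi\I\,\ov X
\end{equation}
satisfy \eqref{nondeg}. For $w,w'\in V$ let $\sigma(w,w')=\omega(w\Upsilon,w'\Upsilon)$. Write $\alpha^{0,1}=\alpha_{\bar j}\dd\ov z^j$, $P_i=\omega(X_i,P)$ and $P_{\bar i}=\omega(\ov{X_i},P)$. Define the closed forms
\begin{equation}\label{forms}
\omega_+=-\frac1\pi\,\omega(\dd\xi,\dd\ov\Upsilon),\qquad
\omega_3=\omega-\frac1{8\pi^2}\,\omega(\dd\Upsilon,\dd\Upsilon)-\frac1{2\pi^2}\,\dd\alpha^{0,1}.
\end{equation}
We have $\omega(\dd\Upsilon,\dd\Upsilon)-\omega(\dd\ov\Upsilon,\dd\ov\Upsilon)=-4\omega(\dd\Theta,\dd P)=-4\dd\alpha$, and $\alpha$ is imaginary and horizontal. Hence $\omega_3$ and $\sigma$ are real. Let $\varpi_\zeta$ be given by \eqref{varpi} and \eqref{forms}.

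\begin{theorem}\label{potentialthm}
For a non-degenerate Joyce potential the following are equivalent.
\begin{itemize}
\item[(a)] For all $i,j$,
\begin{equation}\label{Pleb}
h_iP_j=h_jP_i,\qquad h_i\alpha_{\bar j}+2\pi\I\,\ov{v_i}P_{\bar j}=0.
\end{equation}
\item[(b)] The form $\varpi_\zeta$ has rank at most $2n$ for all $\zeta\in\C^\times$.
\item[(c)] The forms \eqref{forms} are those of an HK structure.
\end{itemize}
When they hold, the HK structure is adapted, and its extended Joyce structure is given by \eqref{hv} and $\sigma$.
\end{theorem}
\begin{proof}
We have $\varpi_\zeta|_V=-\sigma/4\pi^2$, which is non-degenerate. Let $w$ be vertical. From \eqref{hv}, \eqref{forms} and the reality of $\sigma$ we get
\[
\zeta\,\varpi_\zeta(h_i,w)=\varpi_\zeta(\ov{v_i},w)=\frac{\I}{2\pi}\omega(X_i,w\ov\Upsilon).
\]
Conjugating and replacing $\zeta$ by $-1/\ov\zeta$ gives
\[
\zeta^{-1}\varpi_\zeta(\ov{h_j},w)=-\varpi_\zeta(v_j,w)=\frac{\I}{2\pi}\omega(\ov{X_j},w\Upsilon).
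\]
Thus $\im(\cA^\zeta)$ is the $\varpi_\zeta$-orthogonal complement of $V\otimes\C$. So (b) holds if and only if $\varpi_\zeta$ vanishes on $\im(\cA^\zeta)$.

By \eqref{hv} we have $h_j\ov\Upsilon=2h_jP$ and $\ov{v_i}\Upsilon=-2\pi\I X_i-2\ov{v_i}P$. Also $\varpi_\zeta(h_j,\ov{v_i})$ is a multiple of $\omega(X_j,X_i)=0$. Using $\partial_jX_i=\partial_iX_j$, we obtain
\begin{align*}
\varpi_\zeta(\cA^\zeta_i,\cA^\zeta_j)&=\varpi_\zeta(h_i,h_j)=\frac{\I}{\pi\zeta}\big(\omega(X_i,h_jP)-\omega(X_j,h_iP)\big)=\frac{\I}{\pi\zeta}(h_jP_i-h_iP_j),\\
\varpi_\zeta(\cA^\zeta_i,\cA^\zeta_{\bar j})&=\varpi_\zeta(h_i,\ov{h_j})+\zeta^{-1}\varpi_\zeta(\ov{h_j},\ov{v_i})\\
&=\Big(\omega(X_i,\ov{X_j})-\frac{h_i\alpha_{\bar j}}{2\pi^2}\Big)+\Big(\omega(\ov{X_j},X_i)-\frac{\I}{\pi}\ov{v_i}P_{\bar j}\Big)
=-\frac{h_i\alpha_{\bar j}+2\pi\I\,\ov{v_i}P_{\bar j}}{2\pi^2}.
\end{align*}
The remaining pairings follow by conjugation. Hence (a) and (b) are equivalent.

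If they hold, the closed form $\varpi_\zeta$ satisfies \eqref{char}. Moreover $\sigma(v_i,v_j)=-4\pi^2\omega(\ov{X_i},\ov{X_j})=0$. Lemma \ref{closed} and Theorem \ref{bijection} then give (c) and the last assertion. Finally, (c) implies (b) for any HK structure.
\end{proof}

Consider a single-valued potential. Let $\sD$ be the endomorphism $w\mapsto wP$ of $V\otimes\C$, so that $\omega(w,\sD w')$ is the fiberwise Hessian of $J$ and $\sD\nu_X=\Ham_{\nu_XJ}$. Then
\begin{equation}\label{resum}
h_X=\cH_X+(1-\sD)^{-1}\Ham_{\cH_XJ},\quad v_X=2\pi\I\,(1-\sD)^{-1}\nu_{\ov X},\quad \sigma=\omega^\nu(-,(1-\sD^2)-),
\end{equation}
and \eqref{Pleb} reads
\begin{equation}\label{PlebJ}
h_i(\nu_jJ)=h_j(\nu_iJ),\qquad h_i(\cH_{\bar j}J)+2\pi\I\,\ov{v_i}(\nu_{\bar j}J)=0.
\end{equation}
The potential is non-degenerate whenever $\sD$ is small. Formula \eqref{special} is the part of \eqref{resum} of degree at most one in $J$. No constraint such as \eqref{T1} accompanies \eqref{PlebJ}.

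\section{Examples from coupled variations of BPS structures}\label{examples}

\subsection{The integral equation}

Fix a special period structure and a point $p\in M$. As in \cite{GMN}, we allow charges in $\Gamma\oplus\Gamma_f$, where the flavour lattice $\Gamma_f$ lies in the kernel of the pairing. The homomorphisms $Z$ and $\varphi$ are extended to $\Gamma_f$ by complex and real constants respectively. A charge used as a vector means its component in $\Gamma$. The setting of \cite{Tul} is $\Gamma_f=0$. Fix signs with $\epsilon_{\gamma+\gamma'}=(-1)^{\langle\gamma,\gamma'\rangle}\epsilon_\gamma\epsilon_{\gamma'}$, and put
\[
\cX^{\SF}_\gamma=\epsilon_\gamma\exp\big(\pi Z_\gamma/\zeta+\I\varphi_\gamma+\pi\zeta\ov{Z_\gamma}\big),\qquad
l_\gamma=\{\zeta: Z_\gamma(p)/\zeta\in\mathbb R_{<0}\},\qquad
\kappa(\zeta,\zeta')=\frac{\zeta'+\zeta}{\zeta'-\zeta}.
\]
Rays are oriented from $0$ to $\infty$.

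A finite set of charges $S=-S$ is \emph{admissible} if $Z_\gamma(p)\neq0$ for $\gamma\in S$, and $l_\gamma\neq l_{\gamma'}$ whenever $\gamma,\gamma'\in S$ and $\langle\gamma,\gamma'\rangle\ne0$. Let $\Omega:S\to\mathbb R$ be even. If $\Omega$ is rational, it defines a variation of BPS structures near $p$ \cite[Definition 4.4]{Tul}. Indeed, the support is finite, and rays of charges with non-zero pairing do not meet, so the wall-crossing formula holds trivially. We call $\Omega$ \emph{coupled} if the pairing does not vanish on its support.

The equation \cite[(5.13)]{GMN} is
\begin{equation}\label{TBA}
u_\gamma(\zeta)=\frac1{4\pi}\sum_{\gamma'}\Omega(\gamma')\langle\gamma,\gamma'\rangle\int_{l_{\gamma'}}\frac{\dd\zeta'}{\zeta'}\,\kappa(\zeta,\zeta')L_{\gamma'}(\zeta'),\qquad
\cX_\gamma=\cX_\gamma^{\SF}e^{\I u_\gamma},\quad L_\gamma=\log(1-\cX_\gamma).
\end{equation}
The following lemma is the iteration proposed in \cite{GMN}.

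\begin{lemma}\label{exist}
There are a connected neighborhood $U$ of $p$ and a ball $B$ around $\Omega=0$ such that \eqref{TBA} has a unique small solution on $B\times\pi^{-1}(U)$. It is real-analytic, $2\pi\Gamma$-periodic in $\varphi$, and satisfies $\ov{u_{-\gamma}(-1/\ov\zeta)}=-u_\gamma(\zeta)$. For any fixed $\Omega$, such a solution also exists after replacing $Z$ by $RZ$ with $R$ large.
\end{lemma}
\begin{proof}
Choose $U$ small, and narrow sectors $\Sigma_\gamma=-\Sigma_{-\gamma}$ around the rays $l_\gamma$, with two properties. First, $\kappa$ is bounded on $\Sigma_\gamma\times\Sigma_{\gamma'}$ whenever $\langle\gamma,\gamma'\rangle\neq0$. Second, $|\cX^{\SF}_\gamma|\le e^{-2c(|\zeta|+1/|\zeta|)}$ on $\Sigma_\gamma$ for some $c>0$. We arrange the latter also for small complex perturbations of $Z$, $\ov Z$ and $\varphi$, regarded as independent parameters.

Consider tuples of holomorphic functions $u_\gamma$ on $\Sigma_\gamma$ bounded by $\min(c,1)$. For these,
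\begin{equation}\label{decay}
|\cX_\gamma|\le e^{-c(|\zeta|+1/|\zeta|)}\quad\text{on }\Sigma_\gamma.
\end{equation}
The right side of \eqref{TBA} is therefore holomorphic in $u$ and the parameters. Its sup norm and its Lipschitz constant in $u$ tend to zero as $\Omega\to0$, and also as $c$ is replaced by $Rc$ with $R\to\infty$. The contraction principle gives the solution and its analyticity. Periodicity and reality follow from uniqueness.
\end{proof}

By \eqref{decay} the contours may be rotated inside the sectors. In particular, after shrinking $U$, they can be replaced by the BPS rays at any point of $U$. Put $y^{\SF}=\varphi-2\pi\I(\xi/\zeta+\zeta\ov\xi)$ and, for $\zeta$ off the rays,
\[
y=y^{\SF}-\frac1{4\pi}\sum_\gamma\Omega(\gamma)\,\gamma\int_{l_\gamma}\frac{\dd\zeta'}{\zeta'}\,\kappa(\zeta,\zeta')L_\gamma(\zeta').
\]
Then $\dd\log\cX_\gamma=\I\,\omega(\dd y,\gamma)$, where $\dd$ is taken at fixed $\zeta$. The GMN structure is defined by the family of forms
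\[
\varpi^{\mathrm{GMN}}_\zeta=-\frac1{8\pi^2}\,\omega(\dd y,\dd y).
\]

\subsection{The Joyce potential of the GMN metric}

\begin{theorem}\label{GMNthm}
In the situation of Lemma \ref{exist}, with $B$ small enough or $R$ large enough, the function
\begin{equation}\label{YY}
\begin{split}
J={}&\frac1{4\pi\I}\sum_\gamma\Omega(\gamma)\int_{l_\gamma}\frac{\dd\zeta}{\zeta}\,\mathrm{Li}_2(\cX_\gamma)\\
&+\frac1{32\pi^2}\sum_{\gamma,\gamma'}\Omega(\gamma)\Omega(\gamma')\langle\gamma,\gamma'\rangle\int_{l_\gamma}\frac{\dd\zeta}{\zeta}\int_{l_{\gamma'}}\frac{\dd\zeta'}{\zeta'}\,\kappa(\zeta,\zeta')L_\gamma(\zeta)L_{\gamma'}(\zeta')
\end{split}
\end{equation}
is a periodic, non-degenerate, single-valued Joyce potential. It solves \eqref{PlebJ}, and its HK structure satisfies $\varpi_\zeta=\varpi_\zeta^{\mathrm{GMN}}$.
\end{theorem}
\begin{proof}
The reality property in Lemma \ref{exist} shows that $J$ is imaginary. As $\Omega\to0$ or $R\to\infty$, the function $J$ tends to zero uniformly for $\varphi$ in a complex strip. So $\sD$ is small and $J$ is non-degenerate.

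The differential of the first line of \eqref{YY} is
\[
-\frac1{4\pi}\sum_\gamma\Omega(\gamma)\int_{l_\gamma}\frac{\dd\zeta}{\zeta}\,L_\gamma\,\big(\omega(\dd y^{\SF},\gamma)+\dd u_\gamma\big).
\]
Both $\kappa$ and the pairing are skew, so the second line is a symmetric bilinear expression in $L$. By \eqref{TBA}, its differential cancels the term containing $\dd u_\gamma$. Setting $W_m=\frac1{4\pi}\sum_\gamma\Omega(\gamma)\gamma\int_{l_\gamma}\zeta^{m-1}L_\gamma\,\dd\zeta$, we get
\[
\dd J=-\omega(\dd\varphi,W_0)+2\pi\I\,\omega(\dd\xi,W_{-1})+2\pi\I\,\omega(\dd\ov\xi,W_1).
\]
Hence $P=-W_0$ and $\alpha^{0,1}=2\pi\I\,\omega(\dd\ov\xi,W_1)$. Expanding $\kappa$ gives
\begin{equation}\label{expansion}
\begin{aligned}
y&=-2\pi\I\zeta\ov\xi+\Upsilon+\zeta^{-1}(2W_1-2\pi\I\xi)+O(\zeta^{-2})&&(\zeta\to\infty),\\
y&=-2\pi\I\zeta^{-1}\xi+\ov\Upsilon+O(\zeta)&&(\zeta\to0).
\end{aligned}
\end{equation}
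By \eqref{decay} and rotation of the contours, these expansions are uniform in $\arg\zeta$ and may be differentiated along $TM$.

Let $y_\pm$ be the boundary values on a ray $l$. Then $y_+-y_-$ is a constant multiple of $\sum_{l_\gamma=l}\Omega(\gamma)\gamma L_\gamma$. By admissibility, $\omega(\dd y_\pm,\gamma)=-\I\,\dd\log\cX_\gamma$ for each $\gamma$ in this sum. Since $\dd\log\cX_\gamma\wedge\dd L_\gamma=0$,
\[
\omega(\dd y_+,\dd y_+)-\omega(\dd y_-,\dd y_-)=\omega(\dd y_++\dd y_-,\dd y_+-\dd y_-)=0.
\]
So $\varpi^{\mathrm{GMN}}_\zeta$ is holomorphic in $\zeta\in\C^\times$. By \eqref{xi} and \eqref{expansion} it has at most simple poles at $0$ and $\infty$. Its coefficients of $\zeta^{-1}$, $\zeta$ and $1$ are
\[
\frac{\I}{2\pi}\omega(\dd\xi,\dd\ov\Upsilon),\qquad \frac{\I}{2\pi}\omega(\dd\ov\xi,\dd\Upsilon),\qquad
\omega-\frac1{8\pi^2}\omega(\dd\Upsilon,\dd\Upsilon)+\frac{\I}{\pi}\omega(\dd\ov\xi,\dd W_1).
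\]
As $\dd\alpha^{0,1}=-2\pi\I\,\omega(\dd\ov\xi,\dd W_1)$, these are the coefficients of the form $\varpi_\zeta$ defined by \eqref{forms}. Finally, $\varpi_\zeta^{\mathrm{GMN}}$ is built from the $2n$ one-forms $\dd y^a$, so its rank is at most $2n$. Theorem \ref{potentialthm} applies.
\end{proof}

Expand the dilogarithm and use the integral formula for the Bessel function $K_0$, as in \cite[Appendix B]{Tul}. This gives
\begin{equation}\label{linear}
J=\sum_\gamma\Omega(\gamma)J_\gamma+O(|\Omega|^2),\qquad J_\gamma=\frac1{2\pi\I}\sum_{m>0}\frac{\epsilon_\gamma^me^{\I m\varphi_\gamma}}{m^2}K_0(2\pi m|Z_\gamma|).
\end{equation}
If $\Omega$ is uncoupled there is no error term, and all fiber derivatives of $J$ have Hamiltonian vector fields in the isotropic span of the support. The same holds for $\cH_XJ$. Then $\sD^2=0$ and $\sD\,\Ham_{\cH_XJ}=0$, so \eqref{resum} reduces to \eqref{special}. This is the main example of \cite{Tul}.

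\section{Hyperk\"ahler metrics on algebraic integrable systems}\label{intsys}

An algebraic integrable system is a holomorphic Lagrangian fibration $\pi:(Y,\omega_+)\to M$ by compact tori, with a family of possibly indefinite polarizations. An HK structure on $Y$ is \emph{compatible} with it if its form $\omega_1+\I\omega_2$ is $\omega_+$, and $\omega_3$ represents the polarizations \cite[Definition 5.3]{Tul}.

By \cite[Section 3, Theorem 3.4]{Fre}, the base carries an ASK structure and a parallel lattice $\Gamma\subset TM$. With a suitable normalization of these, a local Lagrangian section identifies $Y$ with $TM/2\pi\Gamma$, the form $\omega_+$ with $\omega_+^{\SF}$, and the polarizations with the fiberwise classes of $\omega_3^{\SF}$. The metrics of Theorem \ref{GMNthm} descend to compatible metrics on this quotient, because $J$ is periodic.

\begin{theorem}\label{converse}
Consider a compatible HK structure on an algebraic integrable system, with $g$ non-degenerate on the fibers. Over a small ball in $M$, there are an identification $Y\cong TM/2\pi\Gamma$ and an imaginary function $\cK$ on $Y$ with the following properties.
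\begin{itemize}
\item[(a)] $\omega_+=\omega_+^{\SF}$ and $\omega_3=\omega_3^{\SF}-\frac1{2\pi^2}\partial\bar\partial\cK$.
\item[(b)] Write $\Ham_{\cK}=A+A'$, with $A$ in $T^{1,0}M$ and $A'$ in $T^{0,1}M$. Then
\[
\Theta=\varphi+A-A',\qquad P=A+A',\qquad J=\cK+\omega(A,A')
\]
is a non-degenerate Joyce potential. It solves \eqref{Pleb}, and its HK structure is the given one.
\item[(c)] If $\dd\Theta|_V$ is everywhere invertible, then $\Theta$ is a diffeomorphism of $TM/2\pi\Gamma$. In the fiber coordinate $\Theta$, the HK structure is then given by a periodic single-valued solution of \eqref{PlebJ}.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Step 1: normal form of $\omega_3$.} Start from the identification above. The complex structure $I_3$ is the semi-flat one, since it is determined by $\omega_+$. Apply the $\partial\bar\partial$-lemma on each fiber, normalizing the fiber average to be zero. This gives a smooth imaginary function $\cK$ such that the closed real $(1,1)$-form
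\[
\eta=\omega_3-\omega_3^{\SF}+\frac1{2\pi^2}\partial\bar\partial\cK
\]
vanishes on the fibers. Write $\eta=-\frac1{4\pi^2}\omega(\beta,\dd\varphi)+\eta_0$ with $\beta$ and $\eta_0$ real and horizontal.

The restriction of $\iota_{\cH_i}\eta$ to a fiber is a closed $(0,1)$-form on a compact complex torus, so it is translation invariant. Thus $\beta$ is independent of $\varphi$. Now $\dd\eta=0$ shows that $\partial\eta_0/\partial\varphi^a$ is independent of $\varphi$, and hence zero by periodicity. It follows that $\dd\beta=0$. So $\beta=\dd s$ for a real section $s$ of $TM$.

Let $T_s$ be the translation by $s$. Then $\omega_3^{\SF}+\eta=T_s^*\omega_3^{\SF}+\eta_1$, where $\eta_1$ is a closed form on the base. From $\eta(\cH_i,\nu_{\bar j})=0$ we get $\nabla_is\in T^{0,1}M$, which says that $T_s$ is holomorphic. Hence $\eta_1$ has type $(1,1)$, and it can be absorbed in $\cK$. After pulling back by $T_{-s}$ we have
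\[
\omega_3=\omega_3^{\SF}-\frac1{2\pi^2}\partial\bar\partial\cK,\qquad \omega_+=\omega_+^{\SF}+\chi,
\]
where $\chi$ is a $2$-form on the base.

\emph{Step 2: $\chi=0$.} Let $\pi_*$ denote integration over the fibers. By \eqref{pairings}, every term of $\omega_+\wedge\omega_3^n$ has an odd number of vertical legs in the splitting $H\oplus V$. So $\pi_*(\omega_+\wedge\omega_3^n)=0$, and the same holds for the semi-flat forms. We have $\omega_3^n-(\omega_3^{\SF})^n=\partial\bar\partial\,\Xi$ for some $(n-1,n-1)$-form $\Xi$. Moreover $\pi_*(\omega_+\wedge\Xi)=0$, since $\omega_+$ vanishes on the fibers. As $\pi_*$ commutes with $\partial\bar\partial$,
\[
0=\pi_*\big(\omega_+\wedge(\omega_3^{\SF})^n\big)=\chi\cdot\pi_*\big((\omega_3^{\SF})^n\big).
\]
The last factor is non-zero, so $\chi=0$. This proves (a).

\emph{Step 3: the potential.} Since $\ov A=-A'$, the function $\Theta$ is real and $J$ is imaginary. Also $\Upsilon=\varphi-2A'$ and $\ov\Upsilon=\varphi+2A$. From $\dd\cK=\dd_{\cH}\cK+\omega(\dd\varphi,P)$ we find
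\[
\alpha=\dd_{\cH}\cK-\omega(\dd A,A)+\omega(\dd A',A').
\]
If $A=A^iX_i$, then $\omega(\dd A,A)=A^iA^j\omega(\dd X_i,X_j)$ is horizontal of type $(1,0)$. Likewise $\omega(\dd A',A')$ is horizontal of type $(0,1)$. So we have a Joyce potential, with $\alpha^{0,1}=(\dd_{\cH}\cK)^{0,1}+\omega(\dd A',A')$.

Since $\omega(\dd\xi,A)=0$, the first form in \eqref{forms} is $\omega_+^{\SF}$. In the second, the terms $\omega(\dd A',\dd A')$ cancel, leaving
\[
\omega_3^{\SF}-\frac1{2\pi^2}\,\dd\Big((\dd_{\cH}\cK)^{0,1}+\omega(\dd\varphi,A')\Big).
\]
The $1$-form in parentheses agrees with $\dd\cK$ on the $(0,1)$ vectors $\cH_{\bar i},\nu_i$, and it vanishes on $\cH_i,\nu_{\bar i}$. So it equals $\bar\partial\cK$, and \eqref{forms} gives the forms in (a).

In particular $\sigma=-4\pi^2\omega_3|_V$ is non-degenerate, so $\dd\Upsilon|_V$ is invertible. Suppose $w\in\im(v)\cap\im(\ov v)$. Then $w\Upsilon\in T^{0,1}M$, which gives $w\varphi\in T^{0,1}M$. Similarly $w\ov\Upsilon\in T^{1,0}M$ gives $w\varphi\in T^{1,0}M$. Hence $w=0$, and the potential is non-degenerate. Now (b) follows from Theorem \ref{potentialthm}.

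For (c), note that $\Theta-\varphi$ is periodic. On each torus, $\Theta$ is therefore a covering map homotopic to the identity, and so a diffeomorphism.
\end{proof}

\begin{remark}
The hypothesis of (c) holds when the fiberwise Hessian of $\cK$ is small. By the Schauder estimates, this is the case as soon as the K\"ahler forms of the fibers are close to the flat ones in a H\"older norm.
\end{remark}

\section{Hyperk\"ahler metrics that are not of special Joyce type}\label{negative}

\subsection{The obstruction in the coordinates of GMN}

The next lemma uses the familiar argument for gradient maps of constant rank; compare \cite{HN}.

\begin{lemma}\label{isotropic}
Let $J$ be an imaginary real-analytic function on $T_pM/2\pi\Gamma$ with $\sD^2=0$. Then the pairing vanishes on the set of $\gamma\in\Gamma$ for which $e^{\I\varphi_\gamma}$ occurs in the Fourier series of $J$.
\end{lemma}
\begin{proof}
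Work on a connected open set where $\sD=\dd P$ has maximal rank. The space $E=\ker\sD$ is the $\omega$-orthogonal of $\im(\sD)$, and $\im(\sD)$ is tangent to the local image of $P$. So $E$ is constant along the local level sets of $P$. Since it is also their tangent space, these level sets are affine.

By analyticity, $P$ is constant on the whole of $\varphi+E$, and hence on its closure in the torus. This closure is a translated subtorus whose tangent space contains $E$ and lies in $\ker\sD$. So $E$ is a rational subspace. As it varies continuously, it is constant.

By analyticity $\sD E=0$ everywhere, so $J$ is invariant under translations by $E$. Its Fourier modes therefore lie in $E^\perp$. This space is the image of $\sD$ at a point of maximal rank, and it is isotropic because $\sD^2=0$.
\end{proof}

\begin{proposition}\label{nogoGMN}
Let $S\subset\Gamma$ be admissible and $\Omega$ coupled. For all small $t\neq0$, there is no open subset of $\pi^{-1}(U)\subset TM$ on which the GMN structure of $t\Omega$ is the HK structure of a special Joyce structure over $M$.
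\end{proposition}
\begin{proof}
Otherwise $\sigma=\omega^\nu$ on an open set. By \eqref{resum} and analyticity, $\sD^2=0$ on the fiber over $p$. Choose $\gamma,\gamma'$ in the support of $\Omega$ with $\langle\gamma,\gamma'\rangle\neq0$, each of them the shortest element of the support in its direction. By \eqref{linear}, the corresponding Fourier coefficients of $J$ are non-zero for small $t\ne0$. This contradicts Lemma \ref{isotropic}.
\end{proof}

\subsection{The obstruction in arbitrary coordinates}

Proposition \ref{nogoGMN} leaves room for a change of fiber coordinates. Indeed, in the definite case Moser's theorem gives one that turns $\sigma$ into $\omega^\nu$. So we need an obstruction that does not depend on coordinates.

\begin{definition}
An HK structure adapted to $\pi:N\to M$ is \emph{of special Joyce type} on an open set $O\subset N$ if the following holds. For some ASK structure on the complex manifold $\pi(O)$, an open embedding $O\to T(\pi(O))$ over the base identifies the HK structure with that of a special Joyce structure.
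\end{definition}

\begin{theorem}\label{nogo}
Let $(M,\Gamma,Z)$ be any special period structure. There are a point $p\in M$ and an admissible set $S_0$, with $\Gamma_f=0$ if $n\geq2$, that have the following property. Let $S\supset S_0$ be admissible, and let $U$ and $B$ be as in Theorem \ref{GMNthm}. Then there is a proper real-analytic subset $\mathcal Z\subset B$ such that, for $\Omega\in B\setminus\mathcal Z$, the GMN structure is not of special Joyce type on any non-empty open subset of $\pi^{-1}(U)$.
\end{theorem}

The set $B\setminus\mathcal Z$ is open and dense, so it contains rational points. All its points are coupled, by the end of Section \ref{examples}. The metrics in the theorem live on algebraic integrable systems, so they answer both questions of \cite{Tul} in the negative.

To prove the theorem we compare jets. Fix holomorphic coordinates on $M$. By Theorem \ref{bijection}, an adapted HK structure determines the vector fields $h_i,v_i$ and the function $\rho=\omega_3(v_1,\ov{v_1})$. Let $\Psi_k:N\to\C^{r_k}$ be the map with the following components:
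\begin{itemize}
\item if $n\ge2$, the functions $v_1^{a_1}\cdots v_n^{a_n}\,\ov{v_1}^{\,b_1}\cdots\ov{v_n}^{\,b_n}\rho$ with $\sum(a_i+b_i)\le k$;
\item if $n=1$, the functions $v^a\ov v^{\,b}h^c\rho$ with $c\geq0$ and $v^a\ov v^{\,b}\ov h^{\,c}\rho$ with $c\geq1$, where $a+b+c\le k$.
\end{itemize}
Thus $r_k\sim k^{2n}/(2n)!$ if $n\geq2$, and $r_k\sim k^3/3$ if $n=1$. The map $\Psi_k$ is invariant under isomorphisms over the base.

\begin{lemma}\label{relation}
For large $k$ there is a non-zero polynomial $\mathcal P$ on $\C^{r_k}$, depending only on $n$ and $k$, such that $\mathcal P(\Psi_k)=0$ wherever the HK structure is of special Joyce type.
\end{lemma}

The proof is in Appendix \ref{count}. The next lemma shows that GMN metrics obey no such relation.

\begin{lemma}\label{span}
For every $k$ there are $p\in M$, $x\in T_pM$ and an admissible set $S_0$, with $\Gamma_f=0$ if $n\ge2$, such that the derivatives of $\Psi_k(x)$ with respect to $\Omega$ at $\Omega=0$ span $\C^{r_k}$ over $\C$.
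\end{lemma}
\begin{proof}
By \eqref{resum}, $\rho=\omega(X_1,\ov{X_1})+2\nu_1\nu_{\bar1}J+O(J^2)$. The first term is a function on the base, and the variations of $h$ and $v$ are vertical. So the variation of $\Psi_k(x)$ along $\delta J=f$ is the vector $\Lambda(f)$ obtained from $\Psi_k(x)$ by the substitutions
\[
\rho\mapsto2\nu_1\nu_{\bar1}f,\qquad h_i\mapsto\cH_i,\qquad v_i\mapsto2\pi\I\nu_{\bar i}.
\]
By \eqref{linear}, we have to study the span $F$ of the vectors $\Lambda(J_\gamma+J_{-\gamma})$. It is finite-dimensional, and hence closed under convergent sums and integrals.

\emph{The case $n\geq2$.} Suppose $Z_\gamma/Z_{\gamma'}$ is real on an open set. Then it is a constant $r$, and $\dd\,\mathrm{Re}(Z_\gamma-rZ_{\gamma'})=0$ gives $\gamma=r\gamma'$. So we can choose $p$ such that $\im(Z_\gamma\ov{Z_{\gamma'}})\ne0$ at $p$ for all non-proportional $\gamma,\gamma'\in\Gamma$. Every finite symmetric subset of $\Gamma\setminus\{0\}$ is then admissible.

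With $\mu$ the M\"obius function, \eqref{linear} gives
\[
\epsilon_\gamma K_0(2\pi|Z_\gamma|)\cos\varphi_\gamma=\pi\I\sum_{m>0}\frac{\mu(m)}{m^2}(J_{m\gamma}+J_{-m\gamma}),
\]
and the series converges with all its derivatives on $T_pM$. Hence $F$ contains $\Lambda(\cos\varphi_\gamma)$ for all $\gamma$. Choose $x$ that is not a $2$-torsion point of $T_pM/2\pi\Gamma$. Even trigonometric polynomials realize every jet at $x$, and $\nu_1\nu_{\bar1}$ maps $(k+2)$-jets onto $k$-jets. So $F=\C^{r_k}$. Let $S_0$ consist of finitely many pairs $\pm\gamma$ whose vectors span.

\emph{The case $n=1$.} Take any $p$ and $x$. For $\gamma\in\Gamma\setminus\{0\}$, allow flavoured charges with central charge $Z_\gamma+m$ and angle $\varphi_\gamma+\theta$, where $\theta$ is arbitrary and $Z_\gamma(p)+m\neq0$. Taking a Fourier coefficient in $\theta$ shows that $F$ contains $\Lambda\big(e^{\I\varphi_\gamma}K_0(2\pi|Z_\gamma+m|)\big)$.

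The function $w=Z_\gamma-Z_\gamma(p)$ is a local coordinate. For $|w|<|m'|$, Graf's addition formula \cite[\S10.44]{DLMF} reads
\[
K_0(2\pi|w-m'|)=\sum_{l\in\mathbb Z}K_l(2\pi|m'|)\,I_l(2\pi|w|)\,e^{\I l(\arg w-\arg m')},
\]
where $K_l$ and $I_l$ are the modified Bessel functions. Taking Fourier coefficients in $\arg m'$, we see that $F$ contains $\Lambda(e^{\I\varphi_\gamma}j)$ for functions $j$ of the form $w^l(1+O(|w|^2))$ and $\ov w^{\,l}(1+O(|w|^2))$, for all $l\geq0$.

Write $Z'_\gamma=\partial_zZ_\gamma$, so that $\nu\varphi_\gamma=Z_\gamma'/2$. Up to non-zero constants, the components of $\Lambda(e^{\I\varphi_\gamma}j)$ are
\[
\ov{Z'_\gamma}^{\,a}\,{Z'_\gamma}^{b}\;\partial_z^c\big(|Z'_\gamma|^2j\big)\qquad\text{and}\qquad \ov{Z'_\gamma}^{\,a}\,{Z'_\gamma}^{b}\;\partial_{\ov z}^c\big(|Z'_\gamma|^2j\big),
\]
evaluated at $p$. By triangularity, linear combinations of the above $j$ give arbitrary values to the pure derivatives that appear here. The numbers $Z'_\gamma(p)$ form a lattice in $\C$, so no non-zero polynomial in $Z_\gamma'$ and $\ov{Z_\gamma'}$ vanishes for all $\gamma\neq0$. Hence $F=\C^{r_k}$.

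Choose finitely many triples $(\gamma,m,\theta)$ whose vectors span. Perturb the masses $m$ so that the rays of these charges and of their negatives are all distinct. Giving each triple its own generator of $\Gamma_f$ produces $S_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo}]
Take $k$ and $\mathcal P$ from Lemma \ref{relation}, and $p,x,S_0$ from Lemma \ref{span}. The function $\mathcal P(\Psi_k)$ is real-analytic on $B\times\pi^{-1}(U)$. The holomorphic extension of $\Omega\mapsto\Psi_k(x)$ is a submersion at $0$, so
\[
\mathcal Z=\{\Omega\in B:\mathcal P(\Psi_k(x))=0\}
\]
is a proper analytic subset. For $\Omega\notin\mathcal Z$, the function $\mathcal P(\Psi_k)$ is not identically zero on the connected manifold $\pi^{-1}(U)$. It therefore does not vanish identically on any non-empty open subset. Lemma \ref{relation} finishes the proof.
\end{proof}

\appendix
\section{Proof of Lemma \ref{relation}}\label{count}

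Consider a special Joyce structure for any ASK structure, and use flat Darboux coordinates on the fibers. By \eqref{special}, $\Psi_k$ is a universal polynomial in the $(k+2)$-jets of $J$ and $\ov J$ and the $k$-jets of the coefficients of $X_i$ and $\ov{X_i}$. We treat these jets as independent complex variables. A polynomial image of a constructible set of dimension less than $r_k$ lies in a hypersurface. By continuity, it is enough to obtain a relation at the points of a dense open set.

We count dimensions as follows. Take a polynomial system of second-order equations and differentiate it $m-2$ times, with $m\geq3$. The result is an affine-linear system for the Taylor terms of degree $m$. Its linear part is the symbol, acting as a constant-coefficient operator on homogeneous polynomials of degree $m$. Suppose this operator has kernel of dimension at most $e_m$ whenever certain polynomial expressions in the $2$-jet and the coefficients are non-zero. Then the $(k+2)$-jets that satisfy these conditions and the differentiated equations form a constructible set. Its dimension is at most $O(1)+\sum_{m\le k+2}e_m$, plus the number of parameters in the coefficients. We write symbols as elements of the symmetric algebra of the complexified tangent space.

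\medskip
\emph{The case $n\geq2$.} Here $\Psi_k$ involves only the jets of $J$ and $\ov J$ along one fiber, and the values of $X_i$ and $\ov{X_i}$ at one point. The equation $\{\nu_{\bar1}J,\nu_{\bar2}J\}=0$ from \eqref{T1} has symbol
\[
q=\nu_{\bar2}\cdot\Ham_{\nu_{\bar1}J}-\nu_{\bar1}\cdot\Ham_{\nu_{\bar2}J}.
\]
If $q=0$, then $\Ham_{\nu_{\bar1}J}$ is a multiple of $\nu_{\bar1}$ by unique factorization. This gives $\nu_{\bar1}\nu_{\bar1}J=\omega(\nu_{\bar1},\Ham_{\nu_{\bar1}J})=0$. So near each point of a dense open set, $J$ satisfies one of two fixed second-order equations along the fibers, with non-zero symbol. The function $\ov J$ satisfies the conjugate equation.

A non-zero constant-coefficient operator of order two maps polynomials of degree $m$ onto those of degree $m-2$. With $2n$ variables this gives $e_m=O(m^{2n-2})$. The jets therefore lie in a constructible set of dimension $O(k^{2n-1})$, which is less than $r_k$ for large $k$.

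\medskip
\emph{The case $n=1$.} Write $\nu=\nu_1$ and $\ov\nu=\nu_{\bar1}$. If $\Ham_{\ov\nu J}$ vanishes on an open set, then $\rho$ is constant along the fibers there. So the component $v\rho$ of $\Psi_k$ vanishes, and we include this component as a factor of $\mathcal P$. It remains to treat the points where $\Ham_{\ov\nu J}\neq0$.

We use three equations. They say that the first function in \eqref{T2}, its conjugate, and the second function in \eqref{T2} are equal to functions on the base. The jets of these three functions, and of $X_1$ and $\ov{X_1}$, contribute $O(k^2)$ parameters. The symbols with respect to $(J,\ov J)$ are $(q,0)$, $(0,\ov q)$ and $(Q,-\ov Q)$, where
\[
q=\ov\nu\cdot\Ham_{\partial_zJ}-\partial_z\cdot\Ham_{\ov\nu J},\qquad Q=\partial_z\cdot\ov h+2\pi\I\,\ov\nu\cdot\ov v.
\]
We impose that $\Ham_{\ov\nu J}$, $\nu$, $v$ and their conjugates are non-zero.

The vectors $\partial_z$ and $\ov h$ are independent modulo $V$, and $\ov\nu\cdot\ov v$ is a non-zero quadratic expression in vertical vectors. So $Q$ has rank at least three and is irreducible. It involves $\partial_{\ov z}$ while $q$ does not, so $Q$ and $q$ are coprime. Likewise $\ov Q$ and $\ov q$ are coprime. Finally, $q$ involves $\partial_z$ while $\ov q$ does not, so their least common multiple has degree at least three.

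Let $d_m=\binom{m+3}{3}$ be the dimension of the space of homogeneous polynomials of degree $m$ in four variables. The transpose of the symbol operator in degree $m$ is the multiplication map
\[
(C_1,C_2,C_3)\mapsto(qC_1+QC_3,\ \ov qC_2-\ov QC_3)
\]
on triples of degree $m-2$. An element of its kernel is determined by $C_3$, which must be divisible by both $q$ and $\ov q$. So this kernel has dimension at most $d_{m-5}$. We may therefore take
\[
e_m=2d_m-3d_{m-2}+d_{m-5}=\tfrac12m^2+O(m).
\]
The jets lie in a constructible set of dimension at most $k^3/6+O(k^2)$. For large $k$ this is less than $r_k\sim k^3/3$, and the lemma follows. \qed

\begin{thebibliography}{HKLR87}

\bibitem[AP21]{AP} S.~Alexandrov and B.~Pioline. Heavenly metrics, BPS indices and twistors. arXiv:2104.10540.

\bibitem[AR10]{AR} S.~Alexandrov and P.~Roche. TBA for non-perturbative moduli spaces. arXiv:1003.3964.

\bibitem[Bri24]{Bri} T.~Bridgeland. Joyce structures and their twistor spaces. arXiv:2407.18229.

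\bibitem[BS21]{BS} T.~Bridgeland and I.~A.~B.~Strachan. Complex hyperk\"ahler structures defined by Donaldson--Thomas invariants. \emph{Lett. Math. Phys.} 111:54, 2021.

\bibitem[CT22]{CT} V.~Cort\'es and I.~Tulli. Quaternionic K\"ahler metrics associated to special K\"ahler manifolds with mutually local variations of BPS structures. \emph{Ann. Henri Poincar\'e} 23, 2022.

\bibitem[DLMF]{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 10.

\bibitem[Fre99]{Fre} D.~S.~Freed. Special K\"ahler manifolds. \emph{Comm. Math. Phys.} 203:31--52, 1999.

\bibitem[FZ25]{FZ} L.~Fredrickson and M.~Zimet. Hyper-K\"ahler manifolds from Riemann--Hilbert problems I: Ooguri--Vafa-like model geometries. arXiv:2501.01675.

\bibitem[Gar17]{Gar} C.~Garza. A construction of hyperk\"ahler metrics through Riemann--Hilbert problems I, II. arXiv:1701.08188 and arXiv:1701.08192.

\bibitem[GMN10]{GMN} D.~Gaiotto, G.~W.~Moore and A.~Neitzke. Four-dimensional wall-crossing via three-dimensional field theory. \emph{Comm. Math. Phys.} 299:163--224, 2010.

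\bibitem[GTZ13]{GTZ} M.~Gross, V.~Tosatti and Y.~Zhang. Collapsing of abelian fibered Calabi--Yau manifolds. \emph{Duke Math. J.} 162:517--551, 2013.

\bibitem[GW00]{GW} M.~Gross and P.~M.~H.~Wilson. Large complex structure limits of K3 surfaces. \emph{J. Differential Geom.} 55:475--546, 2000.

\bibitem[Hit15]{Hit15} N.~Hitchin. Higgs bundles and diffeomorphism groups. arXiv:1501.04989.

\bibitem[HKLR87]{HKLR} N.~Hitchin, A.~Karlhede, U.~Lindstr\"om and M.~Ro\v{c}ek. Hyperk\"ahler metrics and supersymmetry. \emph{Comm. Math. Phys.} 108:535--589, 1987.

\bibitem[HN59]{HN} P.~Hartman and L.~Nirenberg. On spherical image maps whose Jacobians do not change sign. \emph{Amer. J. Math.} 81:901--920, 1959.

\bibitem[Tul24]{Tul} I.~Tulli. Special Joyce structures and hyperk\"ahler metrics. \emph{Lett. Math. Phys.} 114:124, 2024. arXiv:2403.00548.

\end{thebibliography}
\end{document}
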